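# Information Aggregation in Auctions with Unordered Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniform-price auctions in which $n$ bidders compete for $k$ objects of unknown common value. Pesendorfer and Swinkels (1997) show that the equilibrium price converges to the value when signals have monotone likelihood ratios. We drop that assumption. As $k$ and $n-k$ grow, the price converges to the value in *every* symmetric equilibrium whenever signals have the betweenness property, which Siga and Mihm (2021) identified for a limit market. With finitely many states, or with finitely many signals and a diffuse prior, no bidding behavior achieves convergence when the property fails. We also find the exact order of the pricing error in finite environments, and the limits of equilibrium bids and prices in smooth multidimensional ones. With vanishing supply noise, all Bayes–Nash equilibria aggregate information and are asymptotically efficient, even with multi-unit demand and private tastes.

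**Keywords:** Common-value auctions, information aggregation, betweenness.

**JEL classification:** C72, D44, D82.

## 1. Introduction

Auction prices are routinely read as estimates of what an asset is worth. The evidence behind the bids, however, often cannot be ranked from bad news to good news. In a share offering, one investor learns about the firm's costs, another about demand, and a third that the firm is likely to be of middling quality. Whether such a report raises or lowers an estimate of the value depends on what else is known. Can one market-clearing price combine evidence of this kind?

The standard model for this question is the common-value auction of Wilson (1977) and Milgrom (1979, 1981). Pesendorfer and Swinkels (1997) prove that the price in a uniform-price auction converges to the value if the numbers of winners and losers both grow. They assume the monotone likelihood ratio property (MLRP), under which a higher signal is better news in every comparison of two values. MLRP allows them to solve for the symmetric equilibrium and then take limits. Without it, bids need not be monotone, ties can matter, and no general description of equilibrium is available.

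Siga and Mihm (2021) avoid these difficulties by working in a limit market where no trader affects the price. They show that an equilibrium price aggregating information exists there if and only if the signal distributions can be separated, in order of value, by nested hyperplanes. They call this the *betweenness property*. Their theorem leaves open the question for finite auctions. Does betweenness make exact equilibria of those auctions aggregate information? If so, does it make all of them do so? The limit market is a poor guide, because a trader who faces a correct price is indifferent among all bids. In a finite auction, her bid is determined by the very pricing errors that the limit removes.

We answer both questions positively for symmetric equilibria, with general state and signal spaces (Proposition 2). Bids may come from an interval or from a grid whose mesh vanishes at any rate, and equilibria exist on every finite grid. Conversely, suppose there are finitely many states, or finitely many signals and a diffuse prior. If betweenness fails, then no sequence of strategy profiles makes the price converge to the value (Proposition 3). In these environments, strategic bidders aggregate information exactly when a planner who dictated their strategies could.

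The argument does not require solving for equilibrium. Consider the pivotal bid, the one a bidder must beat in order to win. Conditional on that bid and on the state, her equilibrium probability of winning is close to $k/n$, whether the objects are cheap or expensive. Betweenness gives her a randomized bid that wins with probability above $k/n$ whenever the objects are underpriced, and below $k/n$ whenever they are overpriced. The same bid works against every strategy of the others, so any persistent mispricing makes it a profitable deviation.

This comparison also gives sharp rates. With finitely many states and signals, the mean pricing error in every equilibrium is of exact order $n^{-1/2}e^{-\gamma n}$ for an explicit $\gamma$. No symmetric strategy improves on this by more than a constant factor (Proposition 4). With a smooth multidimensional state, all equilibria converge to the same strategy, and the pricing error is asymptotically normal (Proposition 5).

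Finally, we let bidders demand several units, have private tastes, and own part of the supply. If supply is slightly uncertain, every Bayes–Nash equilibrium, symmetric or not, is asymptotically efficient, and its price converges to the full-information competitive price (Proposition 6).

Section 2 presents the model and the basic inequality. Section 3 studies large auctions, and Section 4 treats multi-unit demand. Section 5 discusses related work, and Section 6 concludes. Proofs are in the Appendix.

## 2. Model and Equilibrium

### 2.1 Model Setting

A state $\omega\in\Omega$ is drawn from a prior $\pi$. Each of $k$ identical objects is worth $v=v(\omega)$ to each of $n>k\geq1$ risk-neutral bidders with unit demand. We normalize $v\in[0,1]$ to have essential infimum $0$ and essential supremum $1$.

Given $\omega$, bidders privately observe independent signals in $S$ with distribution $P_\omega$. The spaces $\Omega$ and $S$ are standard Borel, and all $P_\omega$ have densities with respect to one probability measure $\nu$. We impose no order on either space. For a function $f(s,c)$ of a signal and a price, we write
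$$f(c)=f(\cdot,c),\qquad P_\omega f(c)=\int f(s,c)\,P_\omega(ds).$$

Bids lie in a closed set $B\subseteq[0,1]$ containing $0$ and $1$. Let $\delta>0$ be a number strictly larger than the length of every gap in $B$. If $B=[0,1]$, any $\delta>0$ will do. The $k$ highest bidders win and pay the $(k+1)$st highest bid, denoted $p$. Ties are broken by independent uniform priorities. Put $\kappa=k/n$.

### 2.2 Equilibria

A strategy assigns a distribution over $B$ to each signal. Until Section 4, *equilibrium* means symmetric Bayes–Nash equilibrium. We allow mixing, atoms and non-monotone bids, and we use no refinement.

Some restriction such as symmetry is needed when supply is certain. For every information structure, it is a Bayes–Nash equilibrium for $k$ designated bidders to bid $1$ and for the rest to bid $0$.

### 2.3 The Pivotal Bid

Suppose all bidders use the same strategy, and let $D_\omega(c)$ be the probability that a bid exceeds $c$ in state $\omega$. Rank bidder 1's opponents by bid and then by priority. Call the $k$th of them *pivotal*, and let $Y$ be that opponent's bid. Bidder 1 wins exactly when she outranks the pivotal opponent, and she then pays $Y$.

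Let $T$ be her probability of winning, conditional on $\omega$ and on her opponents' bids and priorities. Given $\omega$, the conditional probabilities that she outranks the individual opponents are independent and uniform on $[0,1]$, by the probability integral transform. The variable $T$ is the $k$th smallest of these $n-1$ numbers. Hence $T$ is independent of $\omega$, and
$$T\sim\mathrm{Beta}(k,n-k),\qquad E[T]=\kappa,\qquad \eta^2:=\operatorname{Var}(T)=\frac{\kappa(1-\kappa)}{n+1}.\tag{1}$$
For each $c$, up to a null event,
$$Y>c\iff T<D_\omega(c).\tag{2}$$

By symmetry, bidder 1 wins with probability $\kappa$ conditional on $(\omega,p)$. Thus $\kappa E[F(\omega,p)]=E[TF(\omega,Y)]$ for every bounded measurable $F$. In particular,
$$\Pr(p>c\mid\omega)=E\big[(T/\kappa)\mathbf 1\{T<D_\omega(c)\}\,\big|\,\omega\big].\tag{3}$$
It also follows that the laws of $(\omega,p)$ and $(\omega,Y)$ are within $\eta/\kappa\leq k^{-1/2}$ in total variation.

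### 2.4 Equilibrium Condition

A *demand function* is a measurable map $q:S\times\mathbb R\to[0,1]$ that is nonincreasing in the price. We interpret $q(s,c)$ as the probability with which a bidder with signal $s$ wants to buy at price $c$. A random bid implements $q$ up to rounding.

**Proposition 1.** *An equilibrium exists if $B$ is finite. For any $B$, fix an equilibrium and a deviation by bidder 1. Let $W$ be her probability of winning under the deviation, conditional on $\omega$ and on her opponents' bids and priorities. Then*
$$E[(v-Y)(W-T)]\leq0.\tag{4}$$
*Consequently, with $Z=Y+\delta\operatorname{sgn}(v-Y)$, every demand function $q$ satisfies*
$$E\big[(v-Y)\big(P_\omega q(Z)-T\big)\big]\leq0.\tag{5}$$

These inequalities are useful because, by (1), the distribution of $T$ depends on neither the equilibrium nor the information structure.

## 3. Large Number of Bidders

We now fix the prior, the value and the signal distributions, and let $n\to\infty$. The objects $k$, $B$ and $\delta$ may depend on $n$.

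### 3.1 Information Aggregation

**Definition 1.** A sequence of strategy profiles *aggregates information* if $E|p-v|\to0$.

**Definition 2.** A measurable function $g:S\times(0,1)\to\mathbb R$ is *separating* if it is nonincreasing in $c$, bounded in $s$ for each $c$, and, for almost every $\omega$,
$$(v(\omega)-c)\,P_\omega g(c)>0\quad\text{for all }c\in(0,1)\text{ with }c\neq v(\omega).$$
The *betweenness property* holds if a separating function exists.

This is the condition of Siga and Mihm (2021), written for general spaces. Each $g(c)$ defines a hyperplane that separates the signal distributions of states worth more than $c$ from those of states worth less. Monotonicity in $c$ makes the corresponding half-spaces nested.

For example, suppose that some bounded statistic $u(s)$ has mean $F(v(\omega))$ in state $\omega$, with $F$ strictly increasing on $[0,1]$. Then $u(s)-F(c)$ is separating. This covers the classical MLRP model. It also covers every finite state space with linearly independent signal distributions, since we can then solve $P_\omega u=v(\omega)$. In contrast, betweenness fails with two signals and three values if the probability of the first signal is not monotone in the value.

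**Proposition 2.** *Suppose that betweenness holds, $\min\{k,n-k\}\to\infty$, and $\delta\to0$. Then every sequence of equilibria aggregates information.*

To see why, suppose that $g$ is bounded and $\kappa$ is fixed, and ignore rounding. For small $\epsilon>0$, the function $\kappa+\epsilon g$ is a demand function. Inequality (5) gives
$$\epsilon\,E[(v-Y)P_\omega g(Y)]\leq E|T-\kappa|\to0.$$
The integrand on the left is positive whenever $Y\neq v$, and it grows with the distance between them. So $Y$, and with it the price, must approach $v$.

The converse does not use equilibrium at all.

**Proposition 3.** *Suppose that either (i) $\Omega$ is finite, or (ii) $S$ is finite and $\Pr(P_\omega x=0)=0$ for every nonzero $x\in\mathbb R^S$. If some sequence of strategy profiles, possibly asymmetric, aggregates information, then betweenness holds.*

In these environments, therefore, either all equilibria of large auctions aggregate information or no strategy profiles do. Which case applies does not depend on the fraction of bidders who win.

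### 3.2 Speed of Convergence

Suppose that $\Omega$ and $S$ are finite and that $\pi$ and each $P_\omega$ have full support. Fix $\kappa\in(0,1)$, and let $n$ run through integers for which $k=\kappa n$ is an integer. List the possible values as $0=v_1<\dots<v_J=1$.

Call vectors $x^1\geq\dots\geq x^{J-1}$ in $[0,1]^S$ *admissible* if
$$P_\omega x^j\geq\kappa\ \text{ when }v(\omega)>v_j,\qquad P_\omega x^j\leq\kappa\ \text{ when }v(\omega)\leq v_j.$$
Here $x^j(s)$ represents the probability of bidding above $v_j$ after signal $s$. Define
$$I(y)=\kappa\ln\frac\kappa y+(1-\kappa)\ln\frac{1-\kappa}{1-y},\qquad \gamma=\max_{x\text{ admissible}}\ \min_{\omega,j}I(P_\omega x^j).\tag{6}$$

**Proposition 4.** *In this setting, suppose that betweenness holds and that $B$ contains $v_1,\dots,v_J$. Then $0<\gamma<\infty$. There are constants $C_1,C_2>0$ such that, for all large $n$, every equilibrium satisfies*
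$$C_1n^{-1/2}e^{-\gamma n}\leq E|p-v|\leq C_2n^{-1/2}e^{-\gamma n}.$$
*The lower bound holds for every symmetric strategy profile.*

If each bid exceeds a threshold with probability $y$, the chance that a fraction $\kappa$ of the bids do so decays at rate $I(y)$. Program (6) thus describes a planner who makes the most likely pricing error as rare as possible. Bidders have no interest in the accuracy of the price, but they match this planner up to a constant factor.

For an example, let the values be $0,\tfrac12,1$, and let $\kappa=\tfrac12$. A signal names the true value with probability $\tfrac12$ and each other value with probability $\tfrac14$. No ordering of these signals satisfies MLRP. Program (6) reduces to a linear program, solved by $x^1=(0,\tfrac23,1)$ and $x^2=(0,\tfrac13,1)$. The error in every equilibrium is of order $n^{-1/2}(35/36)^{n/2}$.

### 3.3 Limit Bids

Keep $\kappa$ fixed, and now let the state range over all signal distributions. We assume the following.

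- **(a)** $S$ is finite, $\Omega$ is the interior of the simplex $\Delta(S)$, and $P_\omega=\omega$. The prior has a bounded, positive and continuous density.
- **(b)** The distribution of $v$ is absolutely continuous.
- **(c)** Some bounded separating function $g$ satisfies $(v-c)P_\omega g(c)\geq(v-c)^2$ for almost every $\omega$ and all $c\in(0,1)$.

Let $\mathcal F$ be the set of separating functions with values in $[-\kappa,1-\kappa]$. For each $f\in\mathcal F$, the demand $\kappa+f$ clears the limit market at the true value. There are infinitely many such functions, and finite auctions select one of them.

**Proposition 5.** *Assume (a)–(c) and $n\delta\to0$. There is an $f^*\in\mathcal F$ such that every $f\in\mathcal F$ has the form $f(c)=\lambda(c)f^*(c)$ with $0<\lambda(c)\leq1$. The slope*
$$d(\omega)=-\frac{\partial}{\partial c}P_\omega f^*(c)\Big|_{c=v(\omega)}$$
*exists and is positive almost surely. Along every sequence of equilibria:*

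1. *$\Pr(\text{bid}>c\mid s)\to\kappa+f^*(s,c)$ at every continuity point of $f^*(s,\cdot)$.*
2. *$d(\omega)\sqrt{n/(\kappa(1-\kappa))}\,(p-v)$ converges in distribution, jointly with $\omega$, to a standard normal variable independent of $\omega$.*

Equilibrium demand thus converges to the steepest separating demand. By (3), this is the member of $\mathcal F$ that makes pricing errors of every size least likely, in almost every state.

For example, let $S\subset[0,1]$ contain $0$ and $1$, and let $v(\omega)=\sum_s s\,\omega(s)$. One can think of each bidder as sampling one customer, with the asset worth the average customer's spending. Every separating function has the form $\lambda(c)(s-c)$. The bounds defining $\mathcal F$ require $\lambda(c)\leq\min\{\kappa/c,(1-\kappa)/(1-c)\}$, and equality gives a nonincreasing function. Hence, for every prior satisfying (a),
$$\Pr(\text{bid}>c\mid s)\to\begin{cases}1-\dfrac{(1-\kappa)(1-s)}{1-c},&0<c\leq\kappa,\\[2mm]\dfrac{\kappa s}{c},&\kappa\leq c<1.\end{cases}$$
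In the limit, a bidder with signal $s$ imitates the highest type with probability $s$ and the lowest type otherwise. A bidder with an intermediate signal therefore sometimes outbids a bidder with the highest signal.

## 4. Multi-Unit Case

We return to general $\Omega$ and $S$ and enrich the market. Each bidder can hold up to $m$ units. Her $j$th unit is worth $v+t_j$, where the tastes $1\geq t_1\geq\dots\geq t_m\geq0$ are privately known. Taste vectors are i.i.d. across bidders and independent of the state and the signals. Pure common values are the case $t\equiv0$.

Each bidder submits $m$ nonincreasing bids from a closed set $B\subseteq[0,2]$ that contains $0$ and $2$ and whose largest gap vanishes as $n\to\infty$. The $K$ highest bids are accepted, under any tie-breaking rule, and $p$ is the highest rejected bid. Bidder $i$ initially owns a known number $e_i\in\{0,\dots,m\}$ of units. If $x_i$ of her bids are accepted, her payoff is
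$$\sum_{j\leq x_i}(v+t_j)-p\,(x_i-e_i).$$
Positive endowments make the mechanism a double auction.

Total supply $K\in\{1,\dots,mn-1\}$ includes a random outside component. It is unobserved when bids are made and independent of everything else. We assume
$$K/n\to\kappa\in(0,m)\ \text{ in probability},\qquad \zeta:=\max_j\Pr(K=j)\to0.\tag{7}$$
Very little noise is required. It suffices that $K$ be uniform on a set of integers near $\kappa n$ whose size grows arbitrarily slowly.

Let $A(y)=E[\#\{j:t_j>y\}]$. We assume that there is a unique market-clearing taste $t^*\in[0,1]$, in the sense that $A(y)>\kappa$ for $y<t^*$ and $A(y)<\kappa$ for $y>t^*$. The competitive price under full information is then $v+t^*$. For finite $B$, Bayes–Nash equilibria exist by the fixed-point argument of Proposition 1.

**Proposition 6.** *If betweenness holds, then along every sequence of Bayes–Nash equilibria, symmetric or not,*
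$$E|p-v-t^*|\to0.$$
*Moreover, the expected loss of surplus per bidder, relative to the best allocation of the $K$ units, converges to zero.*

The deviation now applies the separating demand only to units whose tastes are close to $t^*$. If these units have mass of order $h$, the gain from mispricing is of order $h$, while the loss from ignoring tastes is $o(h)$. Supply noise makes a bidder's effect on the price negligible. Market clearing takes the place of symmetry, since the average bidder receives $K/n$ units at any price.

## 5. Related Literature

The closest papers are Pesendorfer and Swinkels (1997) and Siga and Mihm (2021). The auction model and the requirement that $k$ and $n-k$ both grow come from the first. The betweenness condition, its necessity in the limit market, and the construction of market-clearing bids from nested hyperplanes come from the second. Proposition 3 adapts their necessity argument to finite auctions. Our main step is to use their market-clearing bids as a deviation from an arbitrary equilibrium. To our knowledge, Proposition 2 is the first result showing that betweenness suffices for exact equilibria of finite auctions to aggregate information.

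Much of the literature on prices in finite auctions uses MLRP to express the price through an order statistic of the signals. Kremer (2002) studies aggregation in this way, and Hong and Shum (2004) derive rates of convergence, including the $\sqrt k$ rate in the model of Pesendorfer and Swinkels. The recent comparisons of price informativeness by Di Tillio, Ottaviani and Sørensen (2026) and Awaya, Krishna and Osipov (2026) also maintain MLRP. Propositions 4 and 5 give rates where no such representation of the price is available.

Pesendorfer and Swinkels (2000) combine private tastes with a common value, and Reny and Perry (2006) construct nearly efficient and nearly revealing equilibria of double auctions on fine grids. Both assume unit demand and ordered signals. Barelli, Govindan and Wilson (2024) characterize when market mechanisms reproduce rational expectations outcomes with several classes of traders. Proposition 6 restricts preferences to be additive and uses supply noise, but it allows multi-unit demand and unordered signals, and it covers all equilibria.

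Our method has precedents in work on allocative efficiency. Swinkels (2001) uses small noise to limit price impact in large private-value auctions. Syrgkanis and Tardos (2013) and Feldman et al. (2016) bound welfare in all equilibria by summing the gains from suitable deviations. Section 4 borrows both ideas.

There are also parallels in other institutions. Feddersen and Pesendorfer (1997) derive aggregation in elections from inference conditional on being pivotal. McLennan (1998) and Barelli, Bhattacharya and Siga (2022) show that, with common interests, feasibility of aggregation implies that some voting equilibrium achieves it. Their argument does not apply to bidders, whose interests conflict. Ostrovsky (2012), building on DeMarzo and Skiadas (1998), obtains aggregation in all equilibria from a different separation condition, with a fixed set of traders and many rounds of trade.

## 6. Concluding Remarks

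Large uniform-price auctions do not need ordered signals to discover the value. If some demand function would clear the limit market at the value, each bidder can use it to profit from any other price. This forces equilibrium prices to the value and, in the environments of Sections 3.2 and 3.3, determines their accuracy.

Two questions remain. First, we prove existence of equilibrium only for finite bid sets. Our results apply to every equilibrium with continuous bids, but ties may prevent existence there, as they do in the related model of Lauermann and Speit (2023). Second, betweenness is sufficient on general spaces, but we prove it necessary only in the two classes of environments in Proposition 3.

## Appendix A. Proofs

### A.1 Proof of Proposition 1

The existence argument is standard (compare Milgrom and Weber, 1985). For finite $B$, strategies form a convex, weak\* compact and metrizable subset of $L^\infty(\nu)^B$. The probability of each bid in each state is weak\* continuous in the strategy. The payoff from one strategy against a common opposing strategy is the integral over $\omega$ of a bounded polynomial in these probabilities. It is therefore jointly continuous by dominated convergence, and it is affine in the bidder's own strategy. The best-response correspondence has nonempty convex values and a closed graph, so it has a fixed point (Glicksberg, 1952).

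The equilibrium payoff is $E[(v-Y)T]$ and the deviation payoff is $E[(v-Y)W]$. This gives (4).

Given $q$, draw an independent $U$ uniformly from $[0,1]$ and set
$$\beta=\sup\{c\in[0,1]:q(s,c)>U\},\qquad\sup\emptyset=0.$$
Bid the largest $b\in B$ with $b\leq\beta$. Then $b>\beta-\delta$, and $b=1$ if $\beta=1$. Hence, for $y\in[0,1]$,
$$\begin{aligned}y<1\text{ and }U<q(s,y+\delta)&\implies b>y,\\ y>0\text{ and }U\geq q(s,y-\delta)&\implies b<y.\end{aligned}\tag{8}$$
Conditional on $\omega$, the bidder's signal is independent of her opponents' bids. So $W\geq P_\omega q(Z)$ when $v>Y$, and $W\leq P_\omega q(Z)$ when $v<Y$. Now (5) follows from (4). ∎

### A.2 Proof of Proposition 2

**Lemma 1.** *Suppose betweenness holds, and let $\epsilon\in(0,1)$. There are $M\geq1$ and a measurable $G:S\times\mathbb R\to[-M,M]$, nonincreasing in the price, such that*
$$E[(v-Z)P_\omega G(Z)]\geq E|v-Z|-\epsilon$$
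*for every random variable $Z\in[-2,3]$, however it is correlated with $\omega$.*

*Proof.* Let $g$ be separating and put $\alpha=\epsilon/6$. Let $H(\omega)$ be the minimum of $|P_\omega g(c)|$ over $c\in\{v-\alpha,v+\alpha\}\cap(0,1)$. Then $H>0$ almost surely. Choose $L>0$ with $\Pr(LH<1)\leq\alpha$, and then choose $a\in(0,\alpha)$ with
$$aL\sup_s|g(s,\tfrac12)|\leq\alpha.$$
For $c\in[0,1]$, set $G(s,c)=Lg(s,c^a)$, where $c^a$ is the point of $[a,1-a]$ nearest to $c$. By monotonicity, this function is bounded in absolute value by some $M\geq1$. Set $G=M$ for $c<0$ and $G=-M$ for $c>1$.

Fix a state in which $g$ separates, and let $z<v$. The case $z>v$ is symmetric.

First, $(v-z)P_\omega G(z)\geq-\alpha$. Indeed, $P_\omega G(z)>0$ if $z<0$ or $v>a$. Otherwise $0\leq z<v\leq a$ and $P_\omega G(z)\geq LP_\omega g(\tfrac12)$, so the bound follows from the choice of $a$.

Second, suppose $v-z>2\alpha$ and $LH\geq1$. If $z<0$, then $P_\omega G(z)=M\geq1$. If $z\geq0$, then $z^a\leq\max\{z,a\}\leq v-\alpha$, so $P_\omega G(z)\geq LP_\omega g(v-\alpha)\geq1$.

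Together these bounds give, for every $z\in[-2,3]$,
$$(v-z)P_\omega G(z)\geq|v-z|-3\alpha-3\cdot\mathbf 1\{LH<1\}.$$
Taking expectations proves the lemma. ∎

Now apply (5) to the demand function $q=\kappa+\min\{\kappa,1-\kappa\}\,G/M$. By (1),
$$E[(v-Y)P_\omega G(Z)]\leq\frac{M\eta}{\min\{\kappa,1-\kappa\}}\leq\frac M{\sqrt{\min\{k,n-k\}}}.$$
Since $|Z-Y|\leq\delta$, Lemma 1 implies, once $\delta\leq1$, that
$$E|v-Y|\leq\epsilon+(M+1)\delta+\frac M{\sqrt{\min\{k,n-k\}}}.$$
The constant $M$ does not depend on $n$, and $\epsilon$ is arbitrary. Hence $E|v-Y|\to0$. Finally, $E|v-p|\leq E|v-Y|+k^{-1/2}$ by Section 2.3. ∎

### A.3 Proof of Proposition 3

Take profiles that aggregate information, and define
$$f_n(s,c)=\frac1n\sum_{i=1}^n\Pr(\text{bid}_i>c\mid s_i=s)-\frac{k+1/2}{n}.$$
This function is nonincreasing in $c$. We first show that, for every $c\in(0,1)$,
$$\Pr\big(v\neq c\ \text{ and }\ (v-c)P_\omega f_n(c)\leq0\big)\to0.\tag{9}$$

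Condition on $\omega$. The number $N$ of bids above $c$ is a sum of independent Bernoulli variables, and $p>c$ exactly when $N\geq k+1$. Put $X=N-E[N]$ and $V=E[X^2]$. Suppose that $P_\omega f_n(c)\leq0$, that is, $E[N]\leq k+\tfrac12$.

If $V\leq1/8$, Chebyshev's inequality gives $\Pr(N\leq k)\geq1/2$. If $V>1/8$, then $E[X^4]\leq V+3V^2\leq11V^2$. The Hölder and Cauchy–Schwarz inequalities give
$$V/11\leq(E|X|)^2=4(E[X^-])^2\leq4V\Pr(X<0).$$
In both cases $\Pr(p\leq c\mid\omega)\geq1/44$. Symmetrically, $P_\omega f_n(c)\geq0$ implies $\Pr(p>c\mid\omega)\geq1/44$. Since $p-v\to0$ in probability, (9) follows.

In case (i), discard null states, list the values as $v_1<\dots<v_J$, and put $c_j=(v_j+v_{j+1})/2$. By (9), for some $n$ we have $(v(\omega)-c_j)P_\omega f_n(c_j)>0$ for all $\omega$ and $j$. Setting $g(c)=f_n(c_j)$ for $c\in[v_j,v_{j+1})\cap(0,1)$ gives a separating function.

Case (ii) follows from the next lemma.

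**Lemma 2.** *Assume condition (ii) of Proposition 3. Let $f_n:S\times(0,1)\to\mathbb R$ be any functions that are nonincreasing in $c$ and satisfy (9). Put $\theta_n=\max_s|f_n(s,\tfrac12)|$. Along a subsequence, $f_n/\theta_n$ converges pointwise to a separating function.*

*Proof.* By the Borel–Cantelli lemma and a diagonal argument, we can pass to a subsequence with the following property. For almost every $\omega$ and every rational $c\neq v(\omega)$ in $(0,1)$, eventually $(v-c)P_\omega f_n(c)>0$. In particular, eventually $\theta_n>0$. Put $g_n=f_n/\theta_n$.

By condition (ii), almost every $P_\omega$ has full support. For rational $c<1/2$, choose a state with both properties and with $v(\omega)<c$. Every coordinate of $g_n(c)$ is at least $-1$, and eventually $P_\omega g_n(c)<0$. Hence eventually $g_n(s,c)\leq1/P_\omega(s)$ for all $s$. A symmetric argument applies to $c>1/2$. Thus the $g_n$ are uniformly bounded on compact subintervals of $(0,1)$. By Helly's selection theorem, a further subsequence converges pointwise to a nonincreasing $g$.

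Almost surely, $(v-c)P_\omega g(c)\geq0$ for all rational $c$. Since $g(\tfrac12)\neq0$, condition (ii) makes $P_\omega g(\tfrac12)$ almost surely positive on $\{v>\tfrac12\}$ and negative on $\{v<\tfrac12\}$. So $g(\tfrac12)$ has coordinates of both signs, and monotonicity gives $g(c)\neq0$ for every $c$. Condition (ii) now makes the inequality strict, almost surely, at all rational $c\neq v$. For any other $c\neq v$, use monotonicity and a rational between $c$ and $v$. ∎

### A.4 Proof of Proposition 4

Let $c_j=(v_j+v_{j+1})/2$. The admissible set is compact, and full support ensures that $P_\omega x^j\in(0,1)$ on it. So the maximum in (6) is finite and attained. It is positive because $x^j=\kappa+\epsilon g(c_j)$ is admissible, with strict inequalities, when $g$ is separating and $\epsilon>0$ is small. Let $y^-<\kappa<y^+$ be the two solutions of $I(y)=\gamma$, and put $r_n=n^{-1/2}e^{-\gamma n}$.

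*Step 1: tail estimates.* By Stirling's formula, the density of $T$ is
$$h_n(y)=\frac{A_n}{y(1-y)}e^{-nI(y)},\qquad A_n\asymp\sqrt n.$$
Integrating over $[y^+,y^++1/n]$ and over $[y^--1/n,y^-]$ shows that, for some $C>0$ and all large $n$,
$$E[(T/\kappa)\mathbf 1\{T\geq y^+\}]\geq Cr_n,\qquad E[(T/\kappa)\mathbf 1\{T<y^-\}]\geq Cr_n.\tag{10}$$
The density $h_n$ is log-concave. Therefore $h_n(y^++u/n)\leq h_n(y^+)e^{-a_nu}$ for all $u$, where $a_n=-(\ln h_n)'(y^+)/n\to I'(y^+)>0$. It follows that
$$E\big[(1+n(T-y^+))^+\big]\leq\frac{h_n(y^+)}n\int_{-1}^\infty(1+u)e^{-a_nu}\,du=O(r_n).\tag{11}$$
The same argument gives $E[(1+n(y^--T))^+]=O(r_n)$.

*Step 2: upper bound.* Let $x$ solve (6), and set $x^0=1$ and $x^J=0$. Consider the deviation that bids $v_j$ with probability $x^{j-1}(s)-x^j(s)$.

Suppose $v(\omega)=v_j$. If $Y<v_j$, every bid of at least $v_j$ wins, so $W\geq P_\omega x^{j-1}\geq y^+$. If $Y>v_j$, only bids above $v_j$ can win, so $W\leq P_\omega x^j\leq y^-$. With $\Delta=\min\{y^+-T,\,T-y^-\}$, inequality (4) therefore gives $E[|v-Y|\Delta]\leq0$. By (11) and its counterpart for $y^-$,
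$$E|v-Y|\leq E\big[|v-Y|(1-n\Delta)\big]\leq E\big[(1-n\Delta)^+\big]=O(r_n).$$
Finally, $E|v-p|=E[(T/\kappa)|v-Y|]\leq E|v-Y|/\kappa$.

*Step 3: lower bound.* For any symmetric profile, put $x^j(s)=\Pr(\text{bid}>c_j\mid s)$. Either $x$ is not admissible, or $\min_{\omega,j}I(P_\omega x^j)\leq\gamma$. In both cases there are $\omega$ and $j$ such that
$$v(\omega)>c_j\text{ and }D_\omega(c_j)\leq y^+,\qquad\text{or}\qquad v(\omega)<c_j\text{ and }D_\omega(c_j)\geq y^-.$$
By (3) and (10), the price in that state falls on the wrong side of $c_j$ with probability at least $Cr_n$. Hence
$$E|p-v|\geq\tfrac12\,Cr_n\min_\omega\pi(\omega)\min_j(v_{j+1}-v_j).\qquad∎$$

### A.5 Proof of Proposition 5

*Step 1: the steepest demand.* Let $g$ be as in (c). Then $ag\in\mathcal F$ for some constant $a>0$.

Let $f$ be any separating function, and fix $c$. The linear functions $\omega\cdot f(c)$ and $\omega\cdot g(c)$ have the same sign almost everywhere on the simplex, and both signs occur. They therefore vanish on the same hyperplane, so $f(c)=\lambda_f(c)g(c)$ for some $\lambda_f(c)>0$. Define
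$$f^*(c)=\Big(\sup_{f\in\mathcal F}\lambda_f(c)\Big)g(c).$$
Its values lie in $[-\kappa,1-\kappa]$. Its positive part is $\sup_{f\in\mathcal F}f^+$, which is nonincreasing in $c$. Its negative part is $\sup_{f\in\mathcal F}f^-$, which is nondecreasing. So $f^*\in\mathcal F$, it has the stated maximality property, and almost surely
$$(v-c)P_\omega f^*(c)\geq a(v-c)^2\quad\text{for all }c.\tag{12}$$
Monotone functions are differentiable almost everywhere. By (b), $f^*$ is almost surely differentiable at $v$. In that event $P_\omega f^*(v)=0$ and $a\leq d(\omega)<\infty$.

*Step 2: the equilibrium inequality.* Extend $f^*$ to $c\leq0$ and $c\geq1$ by its limits at $0$ and $1$, and apply (5) to $q=\kappa+f^*$. We may replace $Z$ by the nearest point of $[0,1]$, which changes neither $q(Z)$ nor the bound $|Z-Y|\leq\delta$. Define
$$\xi=\frac{T-\kappa}\eta,\qquad X=\frac{v-Z}\eta,\qquad R=\frac{P_\omega f^*(Z)}\eta.$$
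By (5) and (12),
$$aE[X^2]\leq E[XR]\leq E[X\xi]+\delta/\eta^2=E[X\xi]+o(1).\tag{13}$$
Since $E[\xi^2]=1$, both $E[X^2]$ and $E[X\xi]$ are bounded.

The standardized beta variable $\xi$ is independent of $\omega$ and converges in distribution to a standard normal. Its second moment is constant, so $\xi^2$ is uniformly integrable. Moreover, the function
$$\psi_n(z)=-E[\xi\mathbf 1\{\xi<z\}]$$
is nonnegative and converges pointwise to the standard normal density.

*Step 3: limits of strategies.* Put $f_n(s,c)=\Pr(\text{bid}>c\mid s)-\kappa$. By (2),
$$Y>c\iff\xi<P_\omega f_n(c)/\eta.\tag{14}$$
Step 2 shows that $Y-v\to0$ in probability. Hence $P_\omega f_n(c)/\eta$ tends in probability to $+\infty$ on $\{v>c\}$ and to $-\infty$ on $\{v<c\}$. So (9) holds, and $\theta_n/\eta\to\infty$ in the notation of Lemma 2.

It suffices to prove the proposition along a further subsequence of an arbitrary subsequence. By Lemma 2 and Step 1, we may assume that
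$$\theta_n\to\theta\geq0,\qquad f_n(c)/\theta_n\to\mu(c)f^*(c)\ \text{ for every }c,$$
where $\mu f^*$ is separating and $\mu(c)>0$. If $\theta>0$, then $\theta\mu f^*\in\mathcal F$. Thus $\theta\mu(c)\leq1$ in all cases.

*Step 4: a lower bound on $E[X\xi]$.* For a nonconstant $x\in\mathbb R^S$, let $\rho(x,\cdot)$ be the density of $\omega\cdot x$ obtained by integrating the prior density over hyperplane sections. By (a), it has three properties:

- $\rho(x,z)\leq C/(\max x-\min x)$ for a constant $C$.
- $\rho(\lambda x,\lambda z)=\rho(x,z)/\lambda$ for $\lambda>0$.
- If $x$ has coordinates of both signs, then $\rho$ is positive and jointly continuous at $(x,0)$.

Write $\rho^*(c)=\rho(f^*(c),0)$. Since $E[v\xi]=0$ and $Y=\int_0^1\mathbf 1\{Y>c\}\,dc$, (14) gives
$$E[X\xi]=\int_0^1\Lambda_n(c)\,dc+o(1),\qquad\Lambda_n(c)=\frac1\eta E\Big[\psi_n\Big(\frac{P_\omega f_n(c)}\eta\Big)\Big]\geq0.$$
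For fixed $c$ and large $n$,
$$\Lambda_n(c)=\frac1{\theta_n}\int\psi_n(z)\,\rho\Big(\frac{f_n(c)}{\theta_n},\frac{\eta z}{\theta_n}\Big)\,dz.$$
Fatou's lemma, applied first in $z$ and then in $c$, yields
$$\liminf E[X\xi]\geq\int_0^1\frac{\rho^*(c)}{\theta\mu(c)}\,dc\geq\int_0^1\rho^*(c)\,dc.\tag{15}$$
The middle term is infinite if $\theta=0$, so boundedness of $E[X\xi]$ implies $\theta>0$.

Each $f^*(c)$ has coordinates of both signs. Comparing it with $f^*(\tfrac12)$ by monotonicity shows that $\max f^*(c)-\min f^*(c)$ is bounded away from zero. The densities $\rho(f^*(c),\cdot)$ are therefore uniformly bounded. By dominated convergence, Fubini's theorem and Fatou's lemma,
$$\int_0^1\rho^*(c)\,dc=\lim_{r\downarrow0}E\left[\frac{\mathrm{Leb}\{c\in(0,1):|P_\omega f^*(c)|\leq r\}}{2r}\right]\geq E[1/d].\tag{16}$$

*Step 5: equality.* Let
$$Q=XR-2X\xi+\xi^2/d=d\,(X-\xi/d)^2+X(R-dX).$$
By (13) and the independence of $\xi$ and $\omega$,
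$$E[Q]\leq E[1/d]-E[X\xi]+o(1).\tag{17}$$
So $\limsup E[Q]\leq0$, by (15) and (16).

Now $R=P_\omega f^*(v-\eta X)/\eta$, the variables $X$ are tight, and $f^*$ is almost surely differentiable at $v$. Hence $X(R-dX)\to0$ in probability, and so $Q^-\to0$ in probability. By (12), $Q\geq aX^2-2X\xi\geq-\xi^2/a$. Uniform integrability gives $E[Q^-]\to0$, and therefore $E|Q|\to0$.

It follows that $X-\xi/d\to0$ in probability. Since $|Z-Y|/\eta\to0$, the variable $d(\omega)(Y-v)/\eta$ has the limit claimed in part 2. The total variation bound in Section 2.3 transfers this limit to $p$.

Finally, (17) and $E[Q]\to0$ give $\limsup E[X\xi]\leq E[1/d]$. All inequalities in (15) and (16) are thus equalities, so $\theta\mu(c)=1$ for almost every $c$. Hence $f_n\to f^*$ almost everywhere and, by monotonicity, at every continuity point. This proves part 1. ∎

### A.6 Proof of Proposition 6

Choose $\delta\to0$ that exceeds all gaps of $B$ and satisfies $\zeta/\delta\to0$. All $o(1)$ terms below are uniform over bidders and equilibria.

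*Step 1: price impact.* Fix bidder $i$. Let $b_{(j)}$ be the $j$th highest of the other bidders' bids, with $b_{(j)}=2$ for $j\leq0$ and $b_{(j)}=0$ for $j>m(n-1)$. Put
$$p_i=b_{(K+1)},\qquad\Gamma_i=b_{(K+1-m)}-b_{(K+1)}.$$
Whatever $i$ bids, the price lies in $[p_i,p_i+\Gamma_i]$. Since $K$ is independent of the bids, a telescoping sum gives $E[\Gamma_i]\leq2m\zeta$. In particular, $\Pr(\Gamma_i>\delta)\to0$. Set
$$Y_i=p_i-t^*,\qquad Z_i=Y_i+2\delta\operatorname{sgn}(v-Y_i).$$
For large $n$ we have $Z_i\in[-2,3]$.

*Step 2: the deviation.* Fix $\epsilon\in(0,1)$, and take $G$ and $M$ from Lemma 1. Choose $h\in(0,1)$ with
$$A(t^*+\epsilon/M)<\kappa-h<\kappa+h<A(t^*-\epsilon/M).$$
Bidder $i$ draws an independent uniform $U'$ and gives her $j$th unit the rank
$$r_j=A(t_j)+U'\big(A(t_j-)-A(t_j)\big),$$
where $A(y-)$ is the left limit. Ranks are nondecreasing in $j$. By the probability integral transform, the expected number of her units with rank at most $\alpha$ is $\alpha$, for every $\alpha\in[0,m]$.

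Divide her units into three groups:

- The $N_1$ units with $r_j\leq\kappa-h$ have $t_j\geq t^*$, and $E[N_1]=\kappa-h$.
- The $N_2$ units with $\kappa-h<r_j\leq\kappa+h$ have $|t_j-t^*|\leq\epsilon/M$, and $E[N_2]=2h$.
- The remaining units have $t_j\leq t^*$.

She bids $2$ on the first group and $0$ on the third. On every unit of the second group she places the bid constructed in Section A.1, with $[0,2]$ in place of $[0,1]$, for the demand function
$$q(s,c)=\frac12+\frac{G(s,c-t^*)}{2M}.$$

*Step 3: the deviation payoff.* Let $p'$ be the resulting price, and put $z=v+t^*-p'$. A unit in the first group is lost only if $p'=2$, so it contributes at least $z+(t_j-t^*)^+$. A unit in the third group is won only if $p'=0$, so it contributes at least $0$. A unit in the second group contributes at least $z\mathbf 1\{\text{won}\}+(t_j-t^*)^+-\epsilon/M$. By (8), her payoff is at least
$$\sum_j(t_j-t^*)^++e_ip'+N_1z+N_2\Big(z\,\mathbf 1\{U<q(s,p'+\delta\operatorname{sgn}z)\}-\frac\epsilon M\Big).\tag{18}$$

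Suppose $\Gamma_i\leq\delta$. If $|v-Y_i|>\delta$, then $z$ has the sign of $v-Y_i$. By monotonicity of $q$, replacing $p'+\delta\operatorname{sgn}z$ with $t^*+Z_i$ then weakly lowers (18). If $|v-Y_i|\leq\delta$, then $|z|\leq2\delta$. So, at an expected error of $o(1)$, we may make this replacement and also replace $z$ with $v-Y_i$.

Conditional on $\omega$, $K$ and the other bids, the variables $s$, $U$ and $(N_1,N_2)$ are independent, and $s$ has distribution $P_\omega$. Put $w=E\sum_j(t_j-t^*)^+$, and let $p$ denote the equilibrium price. The expected deviation payoff is at least
$$w+e_iE[p]+\kappa E[v-Y_i]+\frac hM\Big(E[(v-Y_i)P_\omega G(Z_i)]-2\epsilon\Big)-o(1).$$
Both $Y_i$ and $Z_i$ differ from $p-t^*$ by $o(1)$ in mean. By Lemma 1, this payoff is at least
$$w+e_iE[p]+\kappa E[v+t^*-p]+\frac hM\big(E|v+t^*-p|-3\epsilon\big)-o(1).\tag{19}$$

*Step 4: averaging.* Define bidder $i$'s equilibrium misallocation by
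$$\ell_i=\sum_j(t_j-t^*)^+-\sum_{j\leq x_i}(t_j-t^*)\geq0.$$
Her equilibrium payoff is $w+e_iE[p]+E[(v+t^*-p)x_i]-E[\ell_i]$, and it must be at least (19). Average over $i$, and use $\sum_ix_i=K$ together with (7). This gives
$$\frac1n\sum_iE[\ell_i]+\frac hM\,E|v+t^*-p|\leq\frac{3h\epsilon}M+o(1).$$
Since $h\leq M$, both $E|v+t^*-p|$ and $\frac1n\sum_iE[\ell_i]$ have limit superior at most $3\epsilon$. As $\epsilon$ is arbitrary, both converge to zero.

Writing $t_{ij}$ for bidder $i$'s $j$th taste, no allocation of $K$ units has surplus above $K(v+t^*)+\sum_{i,j}(t_{ij}-t^*)^+$. Equilibrium surplus falls short of this bound by exactly $\sum_i\ell_i$, which proves asymptotic efficiency. ∎

## References

Awaya, Yu, Vijay Krishna, and Eduard Osipov (2026), "Informational content of auction prices." arXiv:2608.04332.

Barelli, Paulo, Sourav Bhattacharya, and Lucas Siga (2022), "Full information equivalence in large elections." *Econometrica*, 90, 2161–2185.

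Barelli, Paulo, Srihari Govindan, and Robert Wilson (2024), "Strategic foundations of efficient rational expectations." *Review of Economic Studies*.

DeMarzo, Peter, and Costis Skiadas (1998), "Aggregation, determinacy, and informational efficiency for a class of economies with asymmetric information." *Journal of Economic Theory*, 80, 123–152.

Di Tillio, Alfredo, Marco Ottaviani, and Peter Norman Sørensen (2026), "Information comparison of order statistics, with applications to auctions and voting." arXiv:2607.10435.

Feddersen, Timothy, and Wolfgang Pesendorfer (1997), "Voting behavior and information aggregation in elections with private information." *Econometrica*, 65, 1029–1058.

Feldman, Michal, Nicole Immorlica, Brendan Lucier, Tim Roughgarden, and Vasilis Syrgkanis (2016), "The price of anarchy in large games." *Proceedings of the 48th ACM Symposium on Theory of Computing*, 963–976.

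Glicksberg, Irving L. (1952), "A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points." *Proceedings of the American Mathematical Society*, 3, 170–174.

Hong, Han, and Matthew Shum (2004), "Rates of information aggregation in common value auctions." *Journal of Economic Theory*, 116, 1–40.

Kremer, Ilan (2002), "Information aggregation in common value auctions." *Econometrica*, 70, 1675–1682.

Lauermann, Stephan, and Andre Speit (2023), "Bidding in common-value auctions with an unknown number of competitors." *Econometrica*, 91, 493–527.

McLennan, Andrew (1998), "Consequences of the Condorcet jury theorem for beneficial information aggregation by rational agents." *American Political Science Review*, 92, 413–418.

Milgrom, Paul R. (1979), "A convergence theorem for competitive bidding with differential information." *Econometrica*, 47, 679–688.

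Milgrom, Paul R. (1981), "Rational expectations, information acquisition, and competitive bidding." *Econometrica*, 49, 921–943.

Milgrom, Paul R., and Robert J. Weber (1985), "Distributional strategies for games with incomplete information." *Mathematics of Operations Research*, 10, 619–632.

Ostrovsky, Michael (2012), "Information aggregation in dynamic markets with strategic traders." *Econometrica*, 80, 2595–2647.

Pesendorfer, Wolfgang, and Jeroen M. Swinkels (1997), "The loser's curse and information aggregation in common value auctions." *Econometrica*, 65, 1247–1281.

Pesendorfer, Wolfgang, and Jeroen M. Swinkels (2000), "Efficiency and information aggregation in auctions." *American Economic Review*, 90, 499–525.

Reny, Philip J., and Motty Perry (2006), "Toward a strategic foundation for rational expectations equilibrium." *Econometrica*, 74, 1231–1269.

Siga, Lucas, and Maximilian Mihm (2021), "Information aggregation in competitive markets." *Theoretical Economics*, 16, 161–196.

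Swinkels, Jeroen M. (2001), "Efficiency of large private value auctions." *Econometrica*, 69, 37–68.

Syrgkanis, Vasilis, and Éva Tardos (2013), "Composable and efficient mechanisms." *Proceedings of the 45th ACM Symposium on Theory of Computing*, 211–220.

Wilson, Robert (1977), "A bidding model of perfect competition." *Review of Economic Studies*, 44, 511–518.
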